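\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\cohom}{H}
\DeclareMathOperator{\AH}{AH}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}

\title[Kummer--Artin--Schreier--Witt Theory]
{Kummer--Artin--Schreier--Witt Theory via Artin--Hasse Characters}
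\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sekiguchi and Suwa that the
Artin--Schreier--Witt isogeny of degree $p^s$ lifts over
$\ZZ_{(p)}[\zeta_{p^s}]$ to an isogeny of Kummer type, with explicit
coordinate rings for its source and target. The source is built one dimension
at a time from classical Artin--Hasse characters. At every stage it is
isomorphic to a group of Witt vectors modulo $\zeta_p-1$, and this isomorphism
supplies the next stage. The equations of the target then follow by Galois
descent.
\end{abstract}

\maketitle

\section{Introduction}
\label{secintro}

The \emph{lifting problem} asks which Galois covers of curves in characteristic
$p$ are reductions of Galois covers in characteristic $0$. Cyclic covers always
are, by the theorems of Obus--Wewers \cite{OW} and Pop \cite{Pop}. The earlier
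results for the groups $\ZZ/p$ \cite{SOS} and $\ZZ/p^2$ \cite{GM} came from
lifting the equations that define such covers. In degree $p^s$, these equations
are given by the Artin--Schreier--Witt sequence
\begin{equation}
\label{eqnASW}
0\longrightarrow \ZZ/p^s\longrightarrow W_s\xrightarrow{\ \wp\ } W_s
\longrightarrow 0,
\end{equation}
where $W_s$ is the group of Witt vectors of length $s$. Its counterpart of the
same dimension in characteristic $0$ is the Kummer sequence, written as
\begin{equation}
\label{eqnKummer}
0\longrightarrow \mu_{p^s}\longrightarrow \GG_m^s\xrightarrow{\ \phi_s\ }
\GG_m^s\longrightarrow 0,
\qquad
\phi_s(z_0,\dots,z_{s-1})=
\Big(z_0^p,\frac{z_1^p}{z_0},\dots,\frac{z_{s-1}^p}{z_{s-2}}\Big).
\end{equation}
Sekiguchi and Suwa realized these as the two fibers of a single sequence.

\begin{theorem}[{cf.~\cite[Theorem 8.1]{SS}, \cite[Theorem 1.1]{DN}}]
\label{theoremmain}
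Let $p$ be a prime and $s\ge1$. Put $R:=\ZZ_{(p)}[\zeta_{p^s}]$,
$K:=\Frac(R)$ and $\lambda:=\zeta_p-1$. There is an exact sequence
\begin{equation}
\label{eqnKASW}
0\longrightarrow \ZZ/p^s\longrightarrow \cW_s\xrightarrow{\ \psi_s\ }\cV_s
\longrightarrow 0
\end{equation}
of smooth commutative affine group schemes over $R$ with the following
properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The coordinate rings of $\cW_s$ and $\cV_s$ are, respectively,
\begin{gather*}
R\Big[Y_0,\dots,Y_{s-1},\frac1{1+\lambda Y_0},\frac1{E_2(Y_0)+\lambda Y_1},
\dots,\frac1{E_s(Y_0,\dots,Y_{s-2})+\lambda Y_{s-1}}\Big],\\
R\Big[X_0,\dots,X_{s-1},\frac1{1+p\lambda X_0},\frac1{G_2(X_0)+p\lambda X_1},
\dots,\frac1{G_s(X_0,\dots,X_{s-2})+p\lambda X_{s-1}}\Big],
\end{gather*}
where the $E_i$ and $G_i$ are polynomials over $R$, given by the explicit
recursions \eqref{eqnrecE} and \eqref{eqnrecG}.
\item Over $K$, the inverted elements in \textup{(i)} define an isomorphism
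from \eqref{eqnKASW} to \eqref{eqnKummer}.
\item Over $R/\lambda R$, and in particular on the special fiber,
\eqref{eqnKASW} is isomorphic to \eqref{eqnASW}.
\end{enumerate}
\end{theorem}

A standard argument then shows that $\psi_s$ is universal for cyclic covers of
local rings.

\begin{theorem}[{cf.~\cite[Theorem 3.8]{SS}, \cite[Theorem 1.2]{DN}}]
\label{theoremuniversality}
Let $B$ be a local $R$-algebra. Every \'etale $\ZZ/p^s$-cover of $\spec B$ is
the pullback of $\psi_s$ along some morphism $\spec B\to\cV_s$.
\end{theorem}

The case $s=1$ is due to Waterhouse \cite{Wat} and Sekiguchi--Oort--Suwa
\cite{SOS}. We know of two proofs for general $s$. The original one is in the
unpublished paper \cite{SS}, for which we rely on the account of
M\'ezard--Romagny--Tossici \cite{MRT}. It builds $\cW_{n+1}$ from a character
of $\cW_n$ modulo $\lambda$. To find the right character, it parametrizes the
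characters of a large family of filtered group schemes by deformed Artin--Hasse
exponentials. The second proof, by Dang and Nguyen-Dang \cite{DN}, starts from
Matsuda's theory over the Robba ring \cite{Mat}. It truncates Matsuda's power
series by means of estimates on their coefficients, computes an integral
closure, and algebraizes a formal group law.

In this paper, we keep the inductive scheme of Sekiguchi and Suwa, but we show
along the way that $\cW_n$ is isomorphic to $W_n$ modulo $\lambda$. The
required character is then an ordinary Artin--Hasse character of $W_n$. Neither
deformed exponentials, nor a computation of extension groups, nor Matsuda's
theorem is needed. The proof of Theorem~\ref{theoremmain} uses only the basic
identities for Witt vectors, the integrality of the Artin--Hasse series, and
quotients by free actions of finite groups.

\begin{remark}
In \cite[Theorem 1.1]{DN}, the generic fiber is written as the $p^s$-th power
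map of $\GG_m$. Since $\cW_s$ has relative dimension $s$, this is to be read as
\eqref{eqnKummer}, which is the form used in \cite[\S 6]{DN} and
\cite[\S 1.1]{MRT}. The two differ by a factor on which the isogeny is the
identity; see \S\ref{seckummer}.
\end{remark}

The main idea is to map the group $W$ of Witt vectors of \emph{infinite} length
to $\cW_n$. We do this $p$-adically, using $n$ convergent characters of $W$
that send $1$ to $\zeta_p,\dots,\zeta_{p^n}$. Modulo $\lambda$, the group
$\cW_n$ is an iterated extension of $n$ copies of $\GG_a$, so it is killed by
$p^n$. This alone forces the map to factor through $W_n$ modulo $\lambda$. By
induction, the resulting map is an isomorphism as soon as it is one on the last
copy of $\GG_a$, and there only the linear term of the Artin--Hasse series
matters.

Several ingredients are borrowed. Lemma~\ref{lemmaextension} is the extension
construction of Sekiguchi and Suwa (see \cite[\S 1.2]{MRT}), who also obtain
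$\cV_s$ as a quotient. The description of characters of $W_n$ by the
Artin--Hasse series is classical; see the introduction of \cite{SS4}.
Evaluating that series at points where it equals a root of unity goes back to
Dwork \cite{Dw}; see \cite[\S 2]{LW} for roots of higher order. Comparing
$\cW_s$ with Witt vectors through exponentials is also the theme of \cite{DN},
where the comparison is with $W_s$ and takes place on formal completions at the
identity. Our contribution is the induction of Proposition~\ref{propW}, which
we have not found in the literature.

\subsection{Outline}

Section~\ref{secbackground} collects the facts we use about the two classical
isogenies and defines the characters of $W$. Section~\ref{secW} constructs
$\cW_s$ and its subgroup $\ZZ/p^s$. Section~\ref{secV} computes the quotient
and proves Theorem~\ref{theoremmain}. Theorem~\ref{theoremuniversality} is
deduced in Section~\ref{secuniversality}.

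\subsection{Notations}

We keep $R$, $K$ and $\lambda$ as above, with
$\zeta_{p^i}:=\zeta_{p^s}^{p^{s-i}}$. The ring $R$ is a discrete valuation ring
with uniformizer $\pi:=\zeta_{p^s}-1$, residue field $\FF_p$ and completion
$\widehat R$. We use the standard relations
\begin{equation}
\label{eqncyclotomic}
(\zeta_{p^{i+1}}-1)^{p^i}\in\lambda R^\times\quad(0\le i<s),
\qquad \lambda^{p-1}/p\equiv-1\pmod\pi .
\end{equation}
Put $S:=R/\lambda R$. It is an $\FF_p$-algebra in which $\pi$ is nilpotent. A
subscript $S$ or $K$ denotes base change.

A polynomial over $R$ is \emph{normalized} if its constant term is $1$ and its
other coefficients lie in $\pi R$. Let $\mu\in\{\lambda,p\lambda\}$, and let
$u_i=D_{i+1}(T_0,\dots,T_{i-1})+\mu T_i$ for $0\le i<n$, with every $D_{i+1}$
normalized. The ring $C=R[T_0,\dots,T_{n-1},u_0^{-1},\dots,u_{n-1}^{-1}]$ is
smooth over $R$, and
\begin{equation}
\label{eqnfibers}
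C_K=K[u_0^{\pm1},\dots,u_{n-1}^{\pm1}],\qquad
C/aC=(R/aR)[T_0,\dots,T_{n-1}]\quad(0\ne a\in \pi R).
\end{equation}
Indeed, $T\mapsto u$ is an invertible triangular substitution over $K$, while
$u_i-1$ is nilpotent modulo $a$.

\section{Background}
\label{secbackground}

\subsection{Artin--Schreier--Witt theory}
\label{secasw}

We refer to \cite[II, \S 6]{SerreLF} for Witt vectors. Let $W$ be the additive
group scheme of Witt vectors $w=(w_0,w_1,\dots)$. Its ghost components
$\Phi_m(w)=\sum_{j\le m}p^jw_j^{p^{m-j}}$ are additive. The shift
$V(w)=(0,w_0,w_1,\dots)$ is additive too, and $W_n(A)=W(A)/V^nW(A)$ for every
ring $A$.

Over an $\FF_p$-algebra, we have $p^n=V^nF^n$, where
$F(w)=(w_0^p,w_1^p,\dots)$. The isogeny $\wp=\mathrm{id}-F$ in \eqref{eqnASW}
is the quotient of $W_s$ by the constant subgroup $W_s(\FF_p)\cong\ZZ/p^s$,
which is generated by $1=(1,0,\dots,0)$.

\begin{lemma}
\label{lemmafactor}
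Let $H$ be a commutative affine group scheme over $S$ that is killed by $p^n$.
Then every homomorphism $f\colon W_S\to H$ factors through $W_{n,S}$.
\end{lemma}

\begin{proof}
We have $f\circ V^n\circ F^n=p^nf=0$. On coordinate rings, $F^n$ is the
$S$-algebra map $w_j\mapsto w_j^{p^n}$, which is injective. Hence
$f\circ V^n=0$.
\end{proof}

\subsection{Kummer theory}
\label{seckummer}

Let $1\le n\le s$ and write $(u_0,\dots,u_{n-1})=\phi_n(z_0,\dots,z_{n-1})$.
Then $z_{n-1}^{p^n}=\prod_iu_i^{p^i}$. Take $(z_{n-1},u_1,\dots,u_{n-1})$ as
coordinates on the source and $(\prod_iu_i^{p^i},u_1,\dots,u_{n-1})$ as
coordinates on the target. This turns $\phi_n$ into the product of the $p^n$-th
power map of $\GG_m$ and the identity of $\GG_m^{n-1}$. In particular, over $K$
the map $\phi_n$ is the quotient of $\GG_m^n$ by the cyclic group of order
$p^n$ generated by $(\zeta_p,\zeta_{p^2},\dots,\zeta_{p^n})$.

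\subsection{Artin--Hasse characters}
\label{secAH}

\begin{definition}
An $R$-algebra is \emph{admissible} if it is flat, and $p$-adically separated
and complete. Let $\cG$ be an affine group scheme over $R$. A \emph{$p$-adic
homomorphism} $\rho\colon W\to\cG$ is a family of homomorphisms
$W(A)\to\cG(A)$, natural in the admissible algebra $A$.
\end{definition}

Such a family can be reduced modulo $\lambda$. The $p$-adic completion $P$ of
$R[T_0,T_1,\dots]$ is admissible, and $P/\lambda P=S[T_0,T_1,\dots]$. Thus the
point $\rho(T_0,T_1,\dots)\in\cG(P)$ gives a morphism
$\rho_S\colon W_S\to\cG_S$. By naturality,
$\rho_S(w\bmod\lambda)=\rho(w)\bmod\lambda$ for all admissible $A$ and all
$w\in W(A)$. Taking for $A$ the completed polynomial ring in two sequences of
variables, we see that $\rho_S$ is a homomorphism of group schemes.

The Artin--Hasse series
\[
\AH(t):=\exp\Big(\sum_{m\ge0}\frac{t^{p^m}}{p^m}\Big)=1+t+\cdots
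\]
has coefficients in $\ZZ_{(p)}$ \cite[V, no.~16]{SerreAG}, and hence so does
the compositional inverse of $\AH(t)-1$. For $0\le i<s$, let
$\gamma_i\in\widehat R$ be the value of this inverse at $\zeta_{p^{i+1}}-1$. It
has the same valuation as $\zeta_{p^{i+1}}-1$, so by \eqref{eqncyclotomic}
\begin{equation}
\label{eqngamma}
\AH(\gamma_i)=\zeta_{p^{i+1}},\qquad \gamma_i^{p^i}\in\lambda\widehat R^\times .
\end{equation}
For $A$ admissible and $w\in W(A)$, define
\[
\theta_i(w):=\prod_{j\ge0}\AH\big(\gamma_i^{p^j}w_j\big)\in1+\pi A .
\]
The series and the product converge because $\gamma_i\in\pi\widehat R$.

\begin{lemma}
\label{lemmatheta}
The map $\theta_i\colon W\to\GG_m$ is a $p$-adic homomorphism, and
$\theta_i(1)=\zeta_{p^{i+1}}$. Its reduction $\theta_{i,S}$ factors through a
character $\chi_i\colon W_{i,S}\to\GG_{m,S}$ with $\chi_i\equiv1\pmod\pi$.
\end{lemma}

\begin{proof}
For indeterminates $t,w_0,w_1,\dots$ we have
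\[
\prod_{j\ge0}\AH\big(t^{p^j}w_j\big)
=\exp\Big(\sum_{m\ge0}\Phi_m(w)\frac{t^{p^m}}{p^m}\Big).
\]
So the left-hand side turns Witt sums into products. This property is an
identity of power series in $t$ whose coefficients are polynomials over
$\ZZ_{(p)}$, and we may substitute $t=\gamma_i$ in it. The other assertions
follow from \eqref{eqngamma}, since the factors of $\theta_i(w)$ with $j\ge i$
are congruent to $1$ modulo $\lambda$.
\end{proof}

\section{Constructing the group scheme $\cW_s$}
\label{secW}

\subsection{The group structure}

Let $\cW_1:=\spec R[Y,(1+\lambda Y)^{-1}]$, with the group law
$Y+Y'+\lambda YY'$ for which $1+\lambda Y$ is a character. Note that
$\cW_{1,S}=\GG_{a,S}$.

\begin{lemma}
\label{lemmaextension}
Let $\cG=\spec B$ be a flat commutative group scheme over $R$, with identity
$0$. Let $E\in B$ satisfy $E(0)=1$ and reduce to a character
$\cG_S\to\GG_{m,S}$. Put $Z:=E+\lambda Y$ and $\cG':=\spec B[Y,Z^{-1}]$. Then
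$\cG'$ is a commutative group scheme with identity $(0,0)$, on which $Z$ is a
character, and the projection gives an exact sequence of Zariski sheaves
\[
0\longrightarrow\cW_1\xrightarrow{\ y\mapsto(0,y)\ }\cG'\longrightarrow\cG
\longrightarrow0 .
\]
This sequence is exact on points with values in any $S$-algebra.
\end{lemma}

\begin{proof}
If $A$ is a flat $R$-algebra, then $(x,y)\mapsto(x,E(x)+\lambda y)$ identifies
$\cG'(A)$ with
\begin{equation}
\label{eqnpoints}
\{(x,z)\in\cG(A)\times A^\times \mid z\equiv E(x)\bmod{\lambda A}\}.
\end{equation}
By the hypothesis on $E$, this is a subgroup of $\cG(A)\times A^\times$. All
powers of $\cG'$ are affine and flat over $R$, so Yoneda's lemma in the
category of flat affine $R$-schemes makes $\cG'$ a commutative group scheme.
Setting $x=0$ shows that the kernel of the projection is $\cW_1$. The
projection has the section $Y=0$ where $E$ is invertible, and the section
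$Y=(1-E)/\lambda$ where $\lambda$ is invertible. The first open set contains
$\cG_S$, so the two cover $\cG$.
\end{proof}

\subsection{Inductive step}

Given normalized polynomials $E_{i+1}\in R[Y_0,\dots,Y_{i-1}]$ for $0\le i<n$,
we write
\[
Z_i:=E_{i+1}+\lambda Y_i,\qquad
B_n:=R[Y_0,\dots,Y_{n-1},Z_0^{-1},\dots,Z_{n-1}^{-1}],\qquad
\cW_n:=\spec B_n .
\]
Thus $E_1=1$, and $\cW_0=\spec R$ is the trivial group.

\begin{proposition}
\label{propW}
There are normalized polynomials $E_1,\dots,E_s$ such that the following hold
for $0\le n\le s$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $n\ge1$, then $\cW_n$ is the group scheme obtained from $\cW_{n-1}$
and $E_n$ by Lemma~\ref{lemmaextension}. In particular, its identity is the
origin and $Z_0,\dots,Z_{n-1}$ are characters.
\item There is a $p$-adic homomorphism $\rho_n\colon W\to\cW_n$ with
$Z_i\circ\rho_n=\theta_i$ for all $i<n$.
\item The reduction $\rho_{n,S}$ induces an isomorphism
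$\alpha_n\colon W_{n,S}\to\cW_{n,S}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $n=0$ there is nothing to prove. Suppose that the statements hold up to
some $n<s$.

\smallskip
\noindent\emph{Step 1: the polynomial $E_{n+1}$.}
By (c) and Lemma~\ref{lemmatheta}, $\chi_n\circ\alpha_n^{-1}$ is a character of
$\cW_{n,S}$. By \eqref{eqnfibers}, it is an element of $S[Y_0,\dots,Y_{n-1}]$.
It equals $1$ at the origin and is congruent to $1$ modulo $\pi$, so it lifts
to a normalized polynomial $E_{n+1}$. Lemma~\ref{lemmaextension} now gives (a)
for $n+1$.

For $A$ admissible and $w\in W(A)$, we have
$E_{n+1}(\rho_n(w))\equiv\theta_n(w)\pmod{\lambda}$ by construction. Hence the
homomorphism $(\rho_n,\theta_n)$ takes values in the group \eqref{eqnpoints}.
This defines $\rho_{n+1}$ and gives (b) for $n+1$. The last coordinate of
$\rho_{n+1}$ is
\begin{equation}
\label{eqnlast}
Y_n(\rho_{n+1}(w))=\frac{\theta_n(w)-E_{n+1}(\rho_n(w))}{\lambda}.
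\end{equation}

\smallskip
\noindent\emph{Step 2: the homomorphism $\alpha_{n+1}$.}
The group $\cW_{n+1,S}$ is an extension of $\cW_{n,S}\cong W_{n,S}$ by
$\GG_{a,S}$, so it is killed by $p^{n+1}$. By Lemma~\ref{lemmafactor},
$\rho_{n+1,S}$ induces a homomorphism $\alpha_{n+1}$ on $W_{n+1,S}$. Since
$\rho_{n+1}$ lifts $\rho_n$, we get a commutative diagram
\[
\begin{tikzcd}
0\ar[r]&\GG_{a,S}\ar[r,"V^n"]\ar[d,"h"]&W_{n+1,S}\ar[r]\ar[d,"\alpha_{n+1}"]
&W_{n,S}\ar[r]\ar[d,"\alpha_n"]&0\\
0\ar[r]&\GG_{a,S}\ar[r]&\cW_{n+1,S}\ar[r]&\cW_{n,S}\ar[r]&0
\end{tikzcd}
\]
for some $h\in S[T]$. The rows are exact on points with values in any
$S$-algebra. By the five lemma, it remains to show that $h$ is an isomorphism.

\smallskip
\noindent\emph{Step 3: the map $h$.}
Let $A$ be the $p$-adic completion of $R[T]$, and let $w=V^n(T,0,0,\dots)$.
Then $h(T)$ is the class of \eqref{eqnlast} modulo $\lambda$. The image of $w$
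in $W_n(A)$ is zero, so by (c) the coordinates of $\rho_n(w)$ lie in
$\lambda A$. As $E_{n+1}$ is normalized, it follows that
\[
E_{n+1}(\rho_n(w))\equiv1\pmod{\pi\lambda}.
\]
By \eqref{eqngamma}, we can write $\gamma_n^{p^n}=c\lambda$ with
$c\in\widehat R^\times$, and then
\[
\theta_n(w)=\AH(c\lambda T)\equiv1+c\lambda T\pmod{\pi\lambda}.
\]
Therefore $h(T)\equiv cT\pmod\pi$. The substitution $T\mapsto h(T)$ is thus an
endomorphism of the free $S$-module $S[T]$ that is bijective modulo $\pi$.
Since $\pi$ is nilpotent in $S$, it is bijective. This proves (c) for $n+1$.
\end{proof}

\begin{corollary}
\label{corsubgroup}
For $0\le n\le s$, the point $g_n:=\rho_n(1)$ lies in $\cW_n(R)$ and satisfies
$Z_i(g_n)=\zeta_{p^{i+1}}$ for $i<n$. It reduces to $\alpha_n(1)$ modulo
$\lambda$, and it generates a closed constant subgroup scheme
$\ZZ/p^n\subset\cW_n$.
\end{corollary}

\begin{proof}
A priori $g_n\in\cW_n(\widehat R)$, and $Z_i(g_n)=\theta_i(1)=\zeta_{p^{i+1}}$.
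Solving for the $Y_i(g_n)$ one after another shows that they lie in
$K\cap\widehat R=R$. The homomorphism
$(Z_i)_i\colon\cW_n(R)\to(R^\times)^n$ is injective, so $p^ng_n=0$. The
reduction of $g_n$ is $\alpha_n(1)$ by the definition of $\alpha_n$, and $1$
has order $p^n$ in $W_n(\FF_p)$. Hence the $p^n$ multiples of $g_n$ are
distinct on the special fiber, so they are pairwise disjoint closed sections.
\end{proof}

\section{Computing the quotient $\cV_s$}
\label{secV}

\subsection{The ring of invariants}

We use the following standard fact \cite[Exp.~V, Th\'eor\`eme 4.1]{SGA3}. If a
finite group $\Gamma$ acts freely on an affine $R$-scheme $\spec B$, then
$\spec B\to\spec B^\Gamma$ is a finite \'etale $\Gamma$-torsor. Consequently,
$\spec B^\Gamma$ represents the quotient sheaf, and
\begin{equation}
\label{eqnbasechange}
B^\Gamma\otimes_RR'=(B\otimes_RR')^\Gamma
\qquad\text{for every $R$-algebra $R'$.}
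\end{equation}

Let $\sigma$ be the automorphism of $B_n$ given by translation by $g_n$. It is
compatible with the inclusions $B_n\subset B_{n+1}$. By
Corollary~\ref{corsubgroup}, it defines a free action of $\ZZ/p^n$. We obtain
the quotient group scheme and an \'etale isogeny
\[
\psi_n\colon\cW_n\longrightarrow\cV_n:=\cW_n/(\ZZ/p^n)=\spec B_n^\sigma .
\]
Put $U_i:=Z_i^p/Z_{i-1}$, where $Z_{-1}:=1$. Since
$\sigma Z_i=\zeta_{p^{i+1}}Z_i$, the $U_i$ are invariant units. By
\eqref{eqnfibers}, \eqref{eqnbasechange} and \S\ref{seckummer}, they are
algebraically independent over $K$ and
\begin{equation}
\label{eqngenericV}
(B_n^\sigma)_K=K[U_0^{\pm1},\dots,U_{n-1}^{\pm1}].
\end{equation}

\begin{proposition}
\label{propV}
For $0\le i<s$, there are a normalized polynomial $G_{i+1}$ in $i$ variables
and an element $X_i\in B_{i+1}^\sigma$ vanishing at the origin, such that the
following hold for $0\le n\le s$.
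\begin{enumerate}[label=\textup{(\alph*)}]
\item For $i<n$, we have $U_i=G_{i+1}(X_0,\dots,X_{i-1})+p\lambda X_i$.
\item For $i<n$, the class of $X_i$ modulo $\pi$ lies in
$Y_i-Y_i^p+\FF_p[Y_0,\dots,Y_{i-1}]$.
\item The elements $X_0,\dots,X_{n-1}$ are algebraically independent over $K$,
and
\[
B_n^\sigma=R[X_0,\dots,X_{n-1},U_0^{-1},\dots,U_{n-1}^{-1}].
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The case $n=0$ is trivial. Suppose that the statements hold for some $n<s$.
Note that (b) makes the classes of the $X_i$ modulo $\pi$ algebraically
independent over $\FF_p$.

\smallskip
\noindent\emph{Step 1: the polynomial $G_{n+1}$.}
By the binomial theorem and \eqref{eqncyclotomic},
\[
Z_n^p=(E_{n+1}+\lambda Y_n)^p=E_{n+1}^p+p\lambda Q,
\qquad Q\in B_{n+1},\quad Q\equiv Y_n-Y_n^p\pmod\pi .
\]
Thus $U_n=D+p\lambda Q/Z_{n-1}$, where $D:=E_{n+1}^p/Z_{n-1}\in B_n$. Now $U_n$
is invariant, and $B_n/p\lambda B_n$ injects into $B_{n+1}/p\lambda B_{n+1}$ by
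\eqref{eqnfibers}. So the class of $D$ modulo $p\lambda$ lies in
\[
(B_n/p\lambda B_n)^\sigma=B_n^\sigma/p\lambda B_n^\sigma
=(R/p\lambda R)[X_0,\dots,X_{n-1}],
\]
where we used \eqref{eqnbasechange}, then (c) and \eqref{eqnfibers}. Since
$D(0)=1$ and $D\equiv1\pmod\pi$, this class lifts to a normalized polynomial
$G_{n+1}$. Set
\[
X_n:=\frac{U_n-G_{n+1}(X_0,\dots,X_{n-1})}{p\lambda}
=\frac{Q}{Z_{n-1}}+\frac{D-G_{n+1}(X_0,\dots,X_{n-1})}{p\lambda}.
\]
The last summand lies in $B_n$, so $X_n$ lies in $B_{n+1}$ and satisfies (b).
The first expression shows that $X_n$ is invariant, vanishes at the origin, and
satisfies (a).

\smallskip
\noindent\emph{Step 2: there are no other invariants.}
Let $A:=R[X_0,\dots,X_n,U_0^{-1},\dots,U_n^{-1}]\subset B_{n+1}^\sigma$. By
(a), we have $K[X_0,\dots,X_n]=K[U_0,\dots,U_n]$. Hence the $X_i$ are
algebraically independent, and $A_K=(B_{n+1}^\sigma)_K$ by \eqref{eqngenericV}.
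By \eqref{eqnfibers} and (b), the map
\[
A/\pi A=\FF_p[X_0,\dots,X_n]\longrightarrow B_{n+1}/\pi B_{n+1}
\]
is injective, that is, $A\cap\pi B_{n+1}=\pi A$. Given $f\in B_{n+1}^\sigma$,
choose the least $m\ge0$ with $\pi^mf\in A$. If $m>0$, then $\pi^mf\in\pi A$,
which contradicts minimality. So $f\in A$, and (c) holds for $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremmain}]
The isogeny $\psi_s$ gives the sequence \eqref{eqnKASW}.
Propositions~\ref{propW} and~\ref{propV} give the coordinate rings in (i), and
hence smoothness. By \eqref{eqnfibers} and \eqref{eqngenericV}, the characters
$Z_i$ and $U_i$ identify $\cW_{s,K}$ and $\cV_{s,K}$ with $\GG_{m,K}^s$. They
turn $\psi_s$ into $\phi_s$, which proves (ii). Finally, the isomorphism
$\alpha_s\colon W_{s,S}\to\cW_{s,S}$ sends $1$ to $g_s$. The maps $\wp$ and
$\psi_{s,S}$ are the quotients by the subgroups that these points generate, so
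$\alpha_s$ induces an isomorphism of the two sequences. This proves (iii).
\end{proof}

\subsection{The explicit recursion}
\label{secexplicit}

We write out the polynomials produced by the two inductions. Let
$T=(T_0,T_1,\dots)$ and $y_i:=Y_i(\rho_{i+1}(T))$. For $n=0,\dots,s-1$, we have
\begin{align}
\label{eqnrecE}
E_{n+1}(y_0,\dots,y_{n-1})&\equiv\prod_{j<n}\AH\big(\gamma_n^{p^j}T_j\big)
\bmod\lambda,
& y_n&=\frac{\theta_n(T)-E_{n+1}(y_0,\dots,y_{n-1})}{\lambda},\\
\label{eqnrecG}
G_{n+1}(X_0,\dots,X_{n-1})&\equiv E_{n+1}^p/Z_{n-1}\bmod p\lambda,
& X_n&=\frac{U_n-G_{n+1}(X_0,\dots,X_{n-1})}{p\lambda}.
\end{align}
By Propositions~\ref{propW} and~\ref{propV}, these congruences have unique
solutions $E_{n+1}$ modulo $\lambda$ and $G_{n+1}$ modulo $p\lambda$. Any
normalized lifts may be used. For a definite choice, lift each coefficient in
$R/\pi^mR$ to the form $\sum_{k<m}c_k\pi^k$ with $c_k\in\{0,\dots,p-1\}$.

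The computation is finite. Modulo $\lambda$, the element $y_i$ involves only
$T_0,\dots,T_i$, so we may set $T_j=0$ for $j\ge s$. Each $\theta_i(T)$ is a
polynomial modulo $\lambda^s$. From these polynomials, \eqref{eqnrecE} gives
$y_i$ modulo $\lambda^{s-1-i}$, which suffices because only $y_0,\dots,y_{s-2}$
are needed. For a given bound on the degree, each congruence is a finite linear
system for the unknown coefficients over a finite ring. One raises the bound
until the solution appears.

\begin{example}
For $n=0$, we get $y_0\equiv(\gamma_0/\lambda)T_0\equiv T_0\pmod\lambda$.
Suppose that $s\ge2$. Since $\AH(t)\equiv\exp(t)\pmod{t^p}$ and $\lambda$
divides $\gamma_1^p$, we may take
\[
E_2(Y_0)=\sum_{k=0}^{p-1}\frac{(\eta Y_0)^k}{k!},\qquad
\eta:=\sum_{k=1}^{p-1}\frac{(-1)^{k-1}}{k}(\zeta_{p^2}-1)^k
\equiv\gamma_1\pmod\lambda .
\]
This is the truncated exponential used in \cite{GM}. For $p=2$, we have
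$\lambda=-2$, $E_2=1+(\zeta_4-1)Y_0$ and $X_0=Y_0-Y_0^2$. Then
\[
E_2^2/Z_0\equiv1+2\zeta_4(Y_0-Y_0^2)\pmod4,
\]
so we may take $G_2=1+2\zeta_4X_0$. Modulo $4$, this agrees with the polynomial
$1+2\zeta_4X_0-52X_0^4$ of \cite[\S 4]{DN}.
\end{example}

\section{The Universality}
\label{secuniversality}

Theorem~\ref{theoremuniversality} follows by the usual d\'evissage; compare
\cite[\S 3]{SS} and \cite[\S 7]{DN}. For the first step we use the known
description of $\cW_1$ by the units of a quadratic algebra (cf.~\cite{Wat}),
which requires no flatness hypothesis. All cohomology is \'etale.

\begin{lemma}
\label{lemmahilbert}
If $B$ is a local $R$-algebra, then $\cohom^1(\spec B,\cW_n)=0$ for
$1\le n\le s$.
\end{lemma}

\begin{proof}
For a $B$-algebra $A$, put $A':=A[t]/(t^2-\lambda t)$. We have
\[
(1+yt)(1+y't)=1+(y+y'+\lambda yy')t,
\]
and $1+yt$ is a unit if and only if its norm $1+\lambda y$ is a unit. Hence
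$(A')^\times=A^\times\times\cW_1(A)$. So $\cW_1$ is a direct factor of
$f_*\GG_m$, where $f\colon\spec B'\to\spec B$ is the structure map. By the
Leray spectral sequence, $\cohom^1(\spec B,f_*\GG_m)$ embeds in $\Pic(B')$,
which vanishes because $B'$ is semilocal. This settles $n=1$. The exact
sequences $0\to\cW_1\to\cW_{n+1}\to\cW_n\to0$ of Lemma~\ref{lemmaextension}
give the general case by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremuniversality}]
Since $\psi_s$ is \'etale and surjective, \eqref{eqnKASW} yields an exact
sequence
\[
\cV_s(B)\longrightarrow\cohom^1(\spec B,\ZZ/p^s)\longrightarrow
\cohom^1(\spec B,\cW_s).
\]
The first map sends a point to the pullback of $\psi_s$ along it. It is
surjective by Lemma~\ref{lemmahilbert}.
\end{proof}

\end{document}
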